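\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{note}{Note}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\RR}{\mathbb{R}}

\title{On antipodal pairs and convexly independent midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many pairs of an $n$-point set $X\subset\RR^3$ can be
extremal, in two senses. The first concerns the Minkowski sum $X+X$: the
largest number of pairs with convexly independent midpoints is
$(1/3+o(1))n^2$. The second concerns $X-X$: the largest numbers of
antipodal and of strictly antipodal pairs are $(3/8+o(1))n^2$ and
$(1/3+o(1))n^2$. The best upper bounds known for these three constants were
$3/8$, $2/5$ and $2/5$. The main tool reduces such questions, in every
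dimension, to families of line segments. We also obtain asymptotically tight
bounds for unit distances and diameters in three-dimensional normed spaces.
\end{abstract}

\section{Introduction}

A Minkowski sum of two polytopes has at most one vertex for each pair of
vertices of the summands. Fukuda and Weibel \cite{FW} showed that this
trivial bound is attained in $\RR^3$, and more generally by $d-1$ summands
in $\RR^d$. They put each summand on a plane arc, in such a way that one
linear function can be tuned to touch all the arcs at independently chosen
points. Several older problems ask for the same phenomenon when the summands
are not given in advance, but are cut out of a single point set. The issue
is then how many parts can attain the trivial bound \emph{pairwise and
simultaneously}. In this paper we settle this in dimension three.

A finite set is \emph{convexly independent} if all its points are vertices
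of its convex hull. Let $E_d(n)$ be the largest number of pairs, taken from
an $n$-point set in $\RR^d$, whose midpoints are distinct and convexly
independent. The problem goes back to Halman, Onn and Rothblum \cite{HOR}.
For $d\geq4$ all pairs can be taken, by the neighbourliness of cyclic
polytopes, and $E_2(n)=\Theta(n^{4/3})$ by \cite{EPRS,Bilka}. In the
remaining dimension, Swanepoel and Valtr \cite{SV} proved that
$$
\lfloor n^2/3\rfloor\leq E_3(n)\leq 3n^2/8+O(n^{3/2}).
$$
Our first result closes this gap. Here and below, $c$ is a positive constant
which, like the constants implied by $O(\cdot)$, depends only on the
dimension.

\begin{thm}\label{thm:mid}
$E_3(n)=n^2/3+O(n^{2-c})$.
\end{thm}

Two points $x,y$ of a finite set $X$ are \emph{antipodal} if some linear
function $\nu$ satisfies $\nu(x)>\nu(y)$ and $\nu(x)\geq\nu(w)\geq\nu(y)$
for all $w\in X$. They are \emph{strictly antipodal} if the inequalities can
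be made strict for all $w\neq x,y$; in that case $x-y$ is a vertex of
$\conv(X-X)$. The problem of maximizing the number of such pairs was studied
by Makai and Martini \cite{MM1,MM2}. In $\RR^3$, there are examples with
$\lfloor3n^2/8\rfloor$ antipodal pairs and examples with
$\lfloor n^2/3\rfloor$ strictly antipodal pairs. To our knowledge, the best
upper bound for both is $2n^2/5+O(n^{2-c})$, see Csik\'os, Kiss, Swanepoel
and de Wet \cite{CKSW} and Makai, Martini, Nguy\^en, Soltan and Talata
\cite{MMNST}. We show that the examples are asymptotically optimal.

\begin{thm}\label{thm:anti}
Among $n$ points in $\RR^3$, the maximum number of
\begin{enumerate}
\item[(a)] antipodal pairs is $3n^2/8+O(n^{2-c})$,
\item[(b)] strictly antipodal pairs is $n^2/3+O(n^{2-c})$,
\item[(c)] antipodal pairs, if no three of the points are collinear, is
$n^2/3+O(n^{2-c})$.
\end{enumerate}
\end{thm}

Part (c) applies in particular to the vertices of a $3$-polytope.

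Theorem~\ref{thm:anti} comes from a statement valid in all dimensions. Let
$s_d$ be the largest size of an antipodal family of segments in $\RR^d$, and
$s_d^*$ the largest size of a strictly antipodal family of pairwise
non-parallel segments; see Section~\ref{sec:seg} for the definitions.

\begin{thm}\label{thm:general}
Let $d\geq3$. Among $n$ points in $\RR^d$, the maximum numbers of antipodal
and of strictly antipodal pairs are respectively
$$
\Bigl(1-\frac1{s_d}\Bigr)\frac{n^2}2+O(n^{2-c})
\qquad\text{and}\qquad
\Bigl(1-\frac1{s_d^*}\Bigr)\frac{n^2}2+O(n^{2-c}).
$$
\end{thm}

The same expressions give the maximum numbers of unit distances and of
diameters in arbitrary and in strictly convex normed spaces
(Corollary~\ref{cor:norm}).

The method is to show that the arcs of \cite{FW} are unavoidable. In the
construction of \cite[Theorem~2]{FW}, the normal cones of the edges of one
summand cross those of the other, and each crossing is a \emph{mixed facet},
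a sum of two edges \cite[proof of Theorem~3]{FW}. We prove that large sets
attaining the trivial bound pairwise always contain one chord each, such
that any two of the chords are exposed together in this way
(Lemma~\ref{lem:chord}). It then remains to study four or five segments.

For antipodal families, the segment problem in $\RR^3$ is already solved:
at most four segments can be antipodal and at most three strictly antipodal
\cite{MMNST}, and related results for smooth arcs are in \cite{CKSW}. We
include proofs, since we need the case of equality. What was missing is the
passage from finite sets to segments, where a limit argument loses the
strict inequalities. This passage, and the obstruction for midpoints in
Lemma~\ref{lem:four}, are the new ingredients. The use of forbidden complete
multipartite graphs is standard in these problems, see \cite{SV}. We do not
determine $s_d$ or $s_d^*$ for $d\geq4$.

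Basic facts on polytopes and polyhedral cones are used without comment, and
can be found in \cite{Ziegler}.

\section{Families of Segments}\label{sec:seg}

Let $A_1,\ldots,A_m$ be disjoint nonempty finite subsets of $\RR^d$, with
$m\geq2$. A \emph{cross pair} consists of two points from different sets.
The family is \emph{antipodal}, or \emph{strictly antipodal}, if every cross
pair is so in $A_1\cup\cdots\cup A_m$. It is \emph{independent} if the sums
of the cross pairs are distinct and convexly independent.

Suppose that the family is independent, and let $a\in A_i$ and $b\in A_j$
with $i\neq j$. Some linear function $\nu$ has $a+b$ as its only maximizer
among the sums of cross pairs. By exchanging one point of the pair at a
time, we see that $a$ is the only maximizer of $\nu$ on $A_i$, that $b$ is
the only one on $A_j$, and that $\nu(w)<\min\{\nu(a),\nu(b)\}$ for all $w$
in the other sets. Thus, in an independent or strictly antipodal family,
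each $A_i$ is convexly independent, and contains no three collinear points.

All our segments have distinct endpoints. We consider families
$S_1,\ldots,S_m$ of segments such that, for any two of them $S_i$ and $S_j$,
some linear function $\nu$ has a constant value $y$ on $S_i$ and a constant
value $z$ on $S_j$. The family is called
\begin{itemize}
\item \emph{antipodal}, if $\nu$ can always be chosen with $y>z$ and
$y\geq\nu(w)\geq z$,
\item \emph{strictly antipodal}, if it can be chosen with $y>z$ and
$y>\nu(w)>z$,
\item \emph{dominant}, if it can be chosen with $\nu(w)<y$ and $\nu(w)<z$,
\end{itemize}
for all points $w$ of the other segments. The midpoints of an antipodal
family are pairwise antipodal. By a theorem of Danzer and Gr\"unbaum
\cite{DG}, such a set has at most $2^d$ points, so $s_d$ and $s_d^*$ are
finite.

\subsection{From segments to sets}

The next lemma is the tuning argument of \cite[Theorem~2]{FW}, with
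parabolas in place of half-circles. The two examples derived from it in
dimension three recover the known lower bounds \cite{MM2,SV}.

\begin{lemma}\label{lem:tune}
For $i=1,2$, let $\gamma_i(s)=p_i+st_i+s^2k_i$, where $t_1$ and $t_2$ are
linearly independent. Let $\nu$ be a linear function with $\nu(t_i)=0$ and
$\nu(k_i)\neq0$. For all small $\sigma_1,\sigma_2$ there is a linear
function $\nu'$, tending to $\nu$ as $(\sigma_1,\sigma_2)\to0$, such that
$\sigma_i$ is the only maximizer of $\nu'\circ\gamma_i$ if $\nu(k_i)<0$, and
its only minimizer if $\nu(k_i)>0$.
\end{lemma}
\begin{proof}
The two equations $\nu'(t_i+2\sigma_ik_i)=0$ are independent for small
$\sigma_1,\sigma_2$. Let $\nu'$ be the orthogonal projection of $\nu$ onto
their solution space. It tends to $\nu$. Hence $\nu'\circ\gamma_i$ is a
quadratic polynomial with critical point $\sigma_i$, whose leading
coefficient has the sign of $\nu(k_i)$.
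\end{proof}

\begin{lemma}\label{lem:bend}
There are independent families of three sets in $\RR^3$, and strictly
antipodal families of $s_d^*$ sets in $\RR^d$ for $d\geq3$, with any
prescribed cardinalities. Moreover $s_3^*\geq3$ and $s_3\geq4$.
\end{lemma}
\begin{proof}
In both constructions, $A_i$ consists of points $\gamma_i(s)$ with $|s|$
sufficiently small.

For the first, take $p_i=-e_i$, $t_i=e_i$ and $k_i=-e_1-e_2-e_3$. If
$\{i,j,l\}=\{1,2,3\}$, the coordinate function $\nu=x_l$ vanishes on
$t_i,t_j,p_i,p_j$, and is equal to $-1$ on $k_i,k_j,p_l$. By
Lemma~\ref{lem:tune} and continuity, each pair in $A_i\times A_j$ is the
only cross pair whose sum maximizes a suitable $\nu'$.

For the second, take $s_d^*$ strictly antipodal, pairwise non-parallel
segments, with midpoints $p_i$ and directions $t_i$. Let $o$ be the centroid
of the midpoints, and put $k_i=o-p_i$. The function $\nu$ associated with
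$S_i$ and $S_j$ satisfies $y>\nu(o)>z$, so $\nu(k_i)<0<\nu(k_j)$. By
Lemma~\ref{lem:tune} and continuity, each pair in $A_i\times A_j$ is
strictly antipodal in the union.

Finally, let $(i,j,l)$ run over the cyclic shifts of $(1,2,3)$, and let
$S_i$ be a short segment through $e_j-e_l$ in the direction $e_i$. The
coordinate functions show that these three segments are strictly antipodal.
Four parallel edges of a cube are antipodal.
\end{proof}

\subsection{From sets to segments}

We now go in the opposite direction. The first step turns two linear
functions exposing two different points into one exposing both, while
respecting a bounded number of side conditions.

\begin{lemma}\label{lem:tie}
For all $d$ and $r$ there is a number $\kappa(d,r)$ with the following
property. Let $\Gamma$ be a set of affine functions on $\RR^d$, defined by
at most $r$ strict or weak homogeneous linear inequalities in the
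coefficients. Assume that $g-\lambda\in\Gamma$ for all $g\in\Gamma$ and all
constants $\lambda\geq0$. Then $\RR^d$ can be coloured with $\kappa(d,r)$
colours so that, whenever $a$ and $a'$ have the same colour and
$g,g'\in\Gamma$ satisfy
$$
g(a)=0\geq g(a'),\qquad g'(a')=0\geq g'(a),
$$
some $h\in\Gamma$ vanishes at both $a$ and $a'$.
\end{lemma}
\begin{proof}
Making all the inequalities weak, we obtain a polyhedral cone
$\overline\Gamma\supseteq\Gamma$ with
$\overline\Gamma+\Gamma\subseteq\Gamma$. It is generated by functions
$f_1,\ldots,f_N$, where $N$ is bounded in terms of $d$ and $r$. Colour a
point $x$ by the signs of $f_1(x),\ldots,f_N(x)$.

Suppose that no generator is positive at $a$. Write $g$ as a nonnegative
combination of the generators. As $g(a)=0$, those with a positive
coefficient vanish at $a$, and therefore at $a'$. We take $h=g$.

Otherwise some $f_l$ is positive at $a$, and so at $a'$. For small
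$\varepsilon>0$, the function $f=f_l+\varepsilon g$ belongs to $\Gamma$ and
is positive at both points. By symmetry, assume $f(a)\geq f(a')$. Since
$g'(a)\leq g'(a')$, some convex combination $h_0\in\Gamma$ of $f$ and $g'$
takes the same value at $a$ and $a'$. This value is nonnegative, because
$f(a')>0$ and $g'(a')=0$. We take $h=h_0-h_0(a')$.
\end{proof}

A \emph{chord} of a finite set is a segment joining two of its points. We
use the product Ramsey theorem \cite[Section~5.1]{GRS} in the following
form. For all $m,k,t_1$ there is $t$ such that, if $|A_i|\geq t$ and the
$m$-tuples made of one chord of each $A_i$ are coloured with $k$ colours,
then the $A_i$ have subsets of size $t_1$ on which the colouring is
constant.

\begin{lemma}[Chord lemma]\label{lem:chord}
For all $d$ and $m\geq2$ there is $t=t(d,m)$ such that the following holds.
Let $A_1,\ldots,A_m\subset\RR^d$ have at least $t$ points each, and form an
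antipodal, strictly antipodal or independent family. Then there are chords
$S_i$ of $A_i$ forming, respectively, an antipodal, strictly antipodal or
dominant family. If no $A_i$ contains three collinear points, the chords can
be chosen pairwise non-parallel.
\end{lemma}
\begin{proof}
Put $K=\kappa(d,4m+2)+1$, and fix
$t_1>\max\{2,K,\kappa(d,4m+K)^K\}$.

Colour an $m$-tuple of chords by recording, for each pair $\{i,j\}$, whether
the linear function required for $S_i$ and $S_j$ exists, and whether $S_i$
and $S_j$ are parallel. After passing to subsets, we may assume that
$|A_i|=t_1$ and that the colouring is constant. If the common colour
declares $S_i$ and $S_j$ parallel, then all chords of $A_i$ are parallel to
one chord of $A_j$, and $A_i$ is collinear. This gives the last assertion.
It remains to find, for each pair $\{i,j\}$, a single tuple of chords for
which the required function exists.

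Fix arbitrary chords in the sets other than $A_i$ and $A_j$, and let $C$ be
the set of their endpoints. Call a triple $(\nu,y,z)$ \emph{admissible} if
it satisfies the inequalities defining the desired kind of family of
segments, for all $w\in C$. These are at most $4m$ homogeneous linear
inequalities. Let $\eta=1$ in the independent case, and $\eta=-1$ in the
other two. Admissibility is preserved when $y$ or $\eta z$ increases. By
hypothesis, for all $a\in A_i$ and $b\in A_j$ there is $\nu_{ab}$ such that
$(\nu_{ab},\nu_{ab}(a),\nu_{ab}(b))$ is admissible, $a$ maximizes $\nu_{ab}$
on $A_i$, and $b$ maximizes $\eta\nu_{ab}$ on $A_j$.

We choose the chord of $A_j$ first. Let $A\subseteq A_i$ have $K$ points.
For $a\in A$, define
$$
\Gamma_a=\bigl\{\eta(\nu-z)\;:\;(\nu,\nu(a),z)\text{ is admissible, and }
a\text{ maximizes }\nu\text{ on }A\bigr\}.
$$
Lemma~\ref{lem:tie} applies to $\Gamma_a$ with $r=4m+K$. For each
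$b\in A_j$, the function $\eta(\nu_{ab}-\nu_{ab}(b))$ lies in $\Gamma_a$,
vanishes at $b$, and is nonpositive on $A_j$. By the choice of $t_1$, two
distinct points $b,b'\in A_j$ have the same colour in each of the $K$
colourings. Consequently, for every $a\in A$ there is a linear function
$\nu_a$, maximized on $A$ at $a$, such that $\nu_a(b)=\nu_a(b')$ and
$(\nu_a,\nu_a(a),\nu_a(b))$ is admissible.

To choose the chord of $A_i$, define
$$
\Gamma=\bigl\{\nu-y\;:\;\nu(b)=\nu(b'),\text{ and }(\nu,y,\nu(b))
\text{ is admissible}\bigr\}.
$$
Lemma~\ref{lem:tie} applies to $\Gamma$ with $r=4m+2$. For each $a\in A$,
the function $\nu_a-\nu_a(a)$ lies in $\Gamma$, vanishes at $a$, and is
nonpositive on $A$. By the choice of $K$, two distinct points $a,a'\in A$
have the same colour, so some $\nu-y\in\Gamma$ vanishes at both. This $\nu$
is the required function for the chords $[a,a']$ and $[b,b']$.
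\end{proof}

\subsection{Four segments in dimension 3}

\begin{lemma}\label{lem:four}
Four pairwise non-parallel segments in $\RR^3$ are neither dominant nor
strictly antipodal.
\end{lemma}
\begin{proof}
Assume the contrary. Let $p_i$ be the midpoints and $t_i$ the directions of
the segments. The function associated with $\{i,j\}$ is a nonzero multiple
of $\langle t_i\times t_j,\cdot\rangle$. We only use the strict inequalities
between its values at the midpoints, and these survive a small perturbation
of the $t_i$. So we may assume that any three of the $t_i$ are independent,
and rescale them to have sum zero.

In this proof, $(a,b,c,d)$ denotes any permutation of $(1,2,3,4)$. Define
$q_a$ by $\langle q_a,t_j\rangle=1$ for $j\neq a$. Then
$\langle q_a,t_a\rangle=-3$, so $q_a-q_b$ is nonzero and orthogonal to $t_c$
and $t_d$. Up to a nonzero factor, it is the function associated with
$\{c,d\}$. Put
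$$
[abc]=\langle q_a-q_b,\;p_b-p_c\rangle .
$$
In both cases, the values of this function at $p_a$ and $p_b$ lie strictly
on the same side of its value at $p_c$. Hence $[abc]$ and $[bac]$ are
nonzero and have opposite signs. Furthermore, $[abc]$ and $[abd]$ have the
same sign in the dominant case, and opposite signs in the strictly antipodal
case.

With $\mu_{ab}=\langle q_a-q_b,p_b\rangle$, we have
$[abc]=\mu_{ab}+\mu_{bc}-\mu_{ac}$. Substituting this expression gives the
identities
\begin{align}
[abc]+[acb]&=[dbc]+[dcb],\label{i1}\\
[abc]+[acd]+[adb]&=[bca]+[cda]+[dba],\label{i2}\\
[abc]+[acd]&=[abd]+[bcd],\label{i3}\\
[132]+[241]+[314]+[423]&=[231]+[142]+[324]+[413],\label{i4}\\
[132]+[214]+[423]+[341]&=[142]+[234]+[413]+[321].\label{i5}
\end{align}
We show that in one of them, all terms on the left have one sign and all
terms on the right have the other.

\emph{The dominant case.} Write $a\to b$ if $[abc]>0$. This does not depend
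on $c$, and defines a tournament on four vertices. If it is transitive or
strongly connected, it can be labelled so that $a\to b\to d$ and
$a\to c\to d$. Then the left side of \eqref{i1} is positive and the right
side is negative. Otherwise the tournament consists of a directed triangle
and a source or sink $a$. If $a$ is a source, label the triangle so that
$c\to b$, $d\to c$ and $b\to d$. The left side of \eqref{i2} is then
positive and the right side negative. If $a$ is a sink, reverse all arrows
and signs.

\emph{The strictly antipodal case.} The sign of $[abc]$ is
$\varepsilon(abcd)\rho_{ab}$, where $\varepsilon$ is the sign of the
permutation and $\rho_{ab}=\rho_{ba}=\pm1$. We regard $\rho$ as a colouring
of the edges of $K_4$. Up to the common factor $\varepsilon(abcd)$, the
terms of \eqref{i3} have signs $\rho_{ab},\rho_{ac}$ on the left and
$-\rho_{ab},-\rho_{bc}$ on the right. So no triangle is monochromatic. The
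two colour classes are therefore a $4$-cycle and a matching, or two paths
with three edges each.

In the first situation, label the vertices so that
$\rho_{13}=\rho_{14}=\rho_{23}=\rho_{24}$. The terms of \eqref{i4} have
signs
$$
-\rho_{13},\,-\rho_{24},\,-\rho_{13},\,-\rho_{24}
\qquad\text{and}\qquad
\rho_{23},\,\rho_{14},\,\rho_{23},\,\rho_{14},
$$
a contradiction. In the second, label them so that
$\rho_{12}=\rho_{23}=\rho_{34}=-\rho_{13}=-\rho_{14}=-\rho_{24}$. The terms
of \eqref{i5} have signs
$$
-\rho_{13},\,\rho_{12},\,-\rho_{24},\,\rho_{34}
\qquad\text{and}\qquad
\rho_{14},\,-\rho_{23},\,\rho_{14},\,-\rho_{23},
$$
again a contradiction.
\end{proof}

The weak inequalities of antipodal families need a separate argument.

\begin{lemma}[cf.\ \cite{MMNST}]\label{lem:five}
An antipodal family of segments in $\RR^3$ has at most four members. If it
has four, then two of them are parallel.
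\end{lemma}
\begin{proof}
Let $S_1,\ldots,S_m$ be antipodal with $m\geq4$. Denote the midpoints by
$p_i$, the directions by $t_i$, and the function associated with $\{i,j\}$
by $\nu_{ij}$. We first show that the $t_i$ do not span $\RR^3$.

Otherwise, relabel and choose coordinates so that $t_i=e_i$ for $i\leq3$.
For $\{i,j,l\}=\{1,2,3\}$, the function $\nu_{ij}$ is a multiple of $x_l$.
After scaling and translating, all segments lie in the cube $[0,1]^3$, and
$S_i$ and $S_j$ lie in the two opposite facets on which $x_l$ is constant.
We note the following consequence.
\begin{quote}
$(*)$ If $\nu_{i4}$ is a multiple of $x_l$, then $S_4$ lies in the same
facet $x_l=\mathrm{const}$ as $S_j$.
\end{quote}
Indeed, the value of $x_l$ on $S_j$ must be between its values on $S_i$ and
on $S_4$.

Suppose that $S_4$ lies in a facet of the cube. By symmetry, this is the
facet $x_3=\mathrm{const}$ containing $S_2$. Since $\nu_{24}$ takes
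different values on $S_2$ and $S_4$, it is not a multiple of $x_3$, so $t_4$
is parallel to $e_2$. Then $\nu_{34}$ is a multiple of $x_1$. By $(*)$, the
segments $S_2$ and $S_4$ also share the coordinate $x_1$. They are thus on
one line, and $\nu_{24}$ cannot exist.

So $S_4$ lies in no facet, and $p_4$ is interior to the cube. The
inequalities for $\nu_{ij}$ are then strict at $p_4$, and they are strict at
$p_l$ because $S_l$ has direction $e_l$. By $(*)$, the function $\nu_{i4}$
does not vanish on $e_j$ for any $j\leq3$ other than $i$. It follows that
$t_4$ is not parallel to any $e_j$, and that $\nu_{i4}$ is not constant on
$S_j$, so that its inequalities are strict at $p_j$. Short subsegments of
$S_1,\ldots,S_4$ around the midpoints now contradict Lemma~\ref{lem:four}.

Hence some nonzero linear function $\zeta$ vanishes on all the $t_i$. If all
segments are parallel, project along their direction. We obtain $m$ pairwise
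antipodal points in the plane, so $m=4$ by \cite{DG}.

If not, each segment is non-parallel to some other one. For such a pair,
$\nu_{ij}$ is a multiple of $\zeta$. So every segment lies in one of two
parallel planes, where $\zeta$ is largest and smallest, and segments in the
same plane are parallel. No plane contains three of them. Indeed, a linear
function that is constant on each of the three, and extremal on the middle
one, is constant on the plane, so the middle segment could not be antipodal
to the other two. Thus $m=4$, and each plane contains two parallel segments.
\end{proof}

Together with Lemma~\ref{lem:bend}, this gives $s_3=4$ and $s_3^*=3$.

\section{Maximizing pairs}

We now count pairs. Let $K_m(t)$ be the complete $m$-partite graph with $t$
vertices in each part. We rely on the following form of the Erd\H{o}s--Stone
theorem, due to Erd\H{o}s \cite{Erdos} and Simonovits \cite{Simonovits}.

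\begin{lemma}\label{lem:turan}
For all $m\geq2$ and $t\geq1$ there is $c>0$ such that every graph on $n$
vertices without a subgraph $K_{m+1}(t)$ has at most
$(1-1/m)\,n^2/2+O(n^{2-c})$ edges.
\end{lemma}

In the other direction, $n$ points divided as evenly as possible into $m$
sets have $(1-1/m)\,n^2/2-O(1)$ cross pairs.

\subsection{Bounds on midpoints}

We can now return to the first result of the introduction.

\begin{quote}
\textbf{Theorem~\ref{thm:mid}}~
$E_3(n)=n^2/3+O(n^{2-c})$.
\end{quote}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:bend}. For the upper bound, view
the selected pairs as the edges of a graph, and let $t=t(3,4)$. The parts of
a subgraph $K_4(t)$ would form an independent family, and none of them would
contain three collinear points. By Lemma~\ref{lem:chord}, we would obtain
four dominant, pairwise non-parallel segments, which is impossible by
Lemma~\ref{lem:four}. We conclude by Lemma~\ref{lem:turan}.
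\end{proof}

\subsection{Bounds on antipodal pairs}

We treat arbitrary dimension first.

\begin{quote}
\textbf{Theorem~\ref{thm:general}}~
Let $d\geq3$. Among $n$ points in $\RR^d$, the maximum numbers of antipodal
and of strictly antipodal pairs are respectively
$(1-1/s_d)\,n^2/2+O(n^{2-c})$ and $(1-1/s_d^*)\,n^2/2+O(n^{2-c})$.
\end{quote}
\begin{proof}
For the lower bounds, distribute the points evenly over $s_d$ antipodal
segments in the first case, and use Lemma~\ref{lem:bend} in the second.

A pair that is antipodal, or strictly antipodal, in a set remains so in
every subset containing it. So the parts of a subgraph $K_m(t)$ in the graph
of such pairs form an antipodal, or strictly antipodal, family. For
$t=t(d,m)$, Lemma~\ref{lem:chord} yields $m$ antipodal segments in the first
case, and $m$ strictly antipodal, pairwise non-parallel segments in the
second. This excludes $m=s_d+1$ and $m=s_d^*+1$ respectively, and
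Lemma~\ref{lem:turan} gives the upper bounds.
\end{proof}

\begin{quote}
\textbf{Theorem~\ref{thm:anti}}~
Among $n$ points in $\RR^3$, the maximum number of
(a)~antipodal pairs is $3n^2/8+O(n^{2-c})$,
(b)~strictly antipodal pairs is $n^2/3+O(n^{2-c})$,
(c)~antipodal pairs, if no three of the points are collinear, is
$n^2/3+O(n^{2-c})$.
\end{quote}
\begin{proof}
Parts (a) and (b) are Theorem~\ref{thm:general} with $s_3=4$ and $s_3^*=3$.
The lower bound in (c) is given by the example for (b), all of whose points
are vertices of its convex hull. If no three points are collinear and
$t=t(3,4)$, a subgraph $K_4(t)$ of antipodal pairs yields four antipodal,
pairwise non-parallel chords by Lemma~\ref{lem:chord}. This contradicts
Lemma~\ref{lem:five}, and Lemma~\ref{lem:turan} completes the proof.
\end{proof}

\begin{note}
The proofs also determine the largest number of arbitrarily large finite
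sets in $\RR^3$ that can form an antipodal family, the quantity studied in
\cite{CKSW}. It is four, and it is three for strictly antipodal families.
Since $t$ comes from Ramsey's theorem, our constant $c$ is very small, and
we make no claim about the true order of the error terms.
\end{note}

\subsection{Distances in normed spaces}

The link between distances and antipodal families used here is known, see
\cite{SV} for strictly convex norms. We repeat the short argument.

\begin{cor}\label{cor:norm}
Let $d\geq3$. The maximum number of pairs at distance $1$, over all
$n$-point sets in all $d$-dimensional normed spaces, is
$(1-1/s_d)\,n^2/2+O(n^{2-c})$. Over strictly convex spaces, it is
$(1-1/s_d^*)\,n^2/2+O(n^{2-c})$. The same holds for the number of pairs
realizing the diameter. For $d=3$, the two maxima are $3n^2/8+O(n^{2-c})$
and $n^2/3+O(n^{2-c})$.
\end{cor}
\begin{proof}
After scaling, diameters are unit distances. So it suffices to prove the
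upper bounds for unit distances, and the lower bounds for diameters.

Suppose that the graph of unit distances contains $K_m(5^dt)$, with
$m\geq2$. Each part lies in a unit ball, which is covered by $5^d$ balls of
radius $1/2$ by the usual volume argument. So each part has a $t$-point
subset of diameter at most $1$, and the union $Y$ of these subsets has
diameter $1$. For a cross pair $x,y$, take a linear function $\nu$ of norm
$1$ with $\nu(x-y)=1$. For $w\in Y$ we have $\nu(w-y)\leq1$ and
$\nu(x-w)\leq1$, that is, $\nu(x)\geq\nu(w)\geq\nu(y)$. If the norm is
strictly convex, $\nu$ takes the value $1$ at only one point of the unit
ball, so the inequalities are strict for $w\neq x,y$. The subsets therefore
form an antipodal, or strictly antipodal, family. The upper bounds follow
from Lemmas~\ref{lem:chord} and~\ref{lem:turan} as before.

For the lower bounds, let $X$ be one of the examples in
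Theorem~\ref{thm:general}, and let $D=\conv(X-X)$. Take $D$ as the unit ball
of a norm on its linear span, and extend this norm to $\RR^d$. Then $X$ has
diameter $1$, and antipodal pairs are at distance $1$. In the strict case,
choose for each vertex $v$ of $D$ a large Euclidean ball $B_v$, having $v$
on its boundary and the rest of $D$ in its interior, with $B_{-v}=-B_v$. The
intersection of these balls is the unit ball of a strictly convex norm. In
this norm $X$ has diameter $1$, and strictly antipodal pairs are at
distance~$1$.
\end{proof}

\end{document}
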